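# High-Energy Gravitational Scattering: Radiative Observables at Every Post-Minkowskian Order and in the Strong Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we study a body of mass $m_1$ scattering off a Schwarzschild black hole at large Lorentz factor $\gamma$, at order $m_1^2$ and to all orders in Newton's constant. Existing shock-wave resummations give the leading power of $\gamma$, whose coefficient vanishes at every second post-Minkowskian order. We derive the next power. It determines the high-energy behaviour of the radiated energy at all even orders, and of the recoil and transverse impulse at all odd orders from the fifth. For the radiated energy we then remove the restriction to small angles. It grows as $\gamma^2\log\gamma$ at fixed impact parameter, and we obtain the coefficient exactly in Newton's constant for every impact parameter above the capture threshold.

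**Keywords.** Post-Minkowskian expansion, Ultra-relativistic scattering, Gravitational radiation, Self-force, Penrose limit

## 1 Introduction

Field theory methods have made the gravitational two-body problem a precision subject. Bjerrum-Bohr, Planté and Vanhove [1] used velocity cuts to recover the conservative dynamics at the fourth post-Minkowskian (4PM) order, together with part of the radiative corrections. They left open the rest of the radiative sector and the unexpected growth of the result at high energy. The complete 4PM impulse is given in [2,3]. At 5PM, the first self-force order and the conservative part of the second have since been computed [4].

The growth with energy cannot be understood at any fixed order. We put $R=G_Nm_2$, work in the initial rest frame of the black hole $m_2$, and let $\hat b$ point from $m_2$ to $m_1$. At order $m_1^2$ the radiated energy and transverse momentum are

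$$
E_{\rm rad}=\frac{G_Nm_1^2}{b}\sum_{n\ge3}\Big(\frac Rb\Big)^{n-1}E_n(\gamma),\qquad
\hat b\cdot P_{\rm rad}=\frac{G_Nm_1^2}{b}\sum_{n\ge4}\Big(\frac Rb\Big)^{n-1}P_n(\gamma).\tag{1}
$$

At large $\gamma$ the effective coupling is $x=4R\gamma/b$ [5]. D'Eath found the news function at fixed $x$, and massless collisions were treated in [6,7]. Saavedra [8] recently resummed the terms $E_n\sim\gamma^n$ and $P_n\sim\gamma^{n-1}$. We call these the leading power; they are called next-to-eikonal in [8], where the counting starts from the tree-level impulse. Bohnenblust et al. [9] confirmed the result, and Damgaard and Planté [10] showed that the series is asymptotic.

Two gaps remain. First, the leading power is absent from $E_n$ for even $n$ and from $P_n$ for odd $n$, so it gives no nonzero term at half of the orders. We derive the next power for all $n$. With $l=\log4$, the first new coefficients are

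$$
\begin{aligned}
P_5&\simeq-\tfrac{525}{64}\pi^2\,(21+8l)\,\gamma^3,\\
E_6&\simeq\tfrac{315}{64}\pi^2\,(1-7l-44l^2)\,\gamma^5,\\
P_7&\simeq\tfrac{315}{256}\pi^2\,(1152\zeta_3+384l^3+1752l^2+264l-109)\,\gamma^5 .
\end{aligned}\tag{2}
$$

Second, the resummation fails at fixed scattering angle, as stressed in [8]. In the strong field, a logarithmic enhancement is known for circular orbits near the light ring [11,12], and general scattering orbits were left open in [12]. We show that for every fixed $b>3\sqrt3R$

$$
E_{\rm rad}=2\,\mathcal C(b)\,G_Nm_1^2\,\gamma^2\log\gamma+O(\gamma^2),\tag{3}
$$

with $\mathcal C(b)$ given exactly in $R/b$ by (28).

Several ingredients are borrowed. The picture of radiation as a field dephased by time delays goes back to [5,6]. For (3) we combine the Penrose limit [13] with a two-time representation of the spectrum familiar from the Landau–Pomeranchuk–Migdal effect [14]. The role of conjugate points in Penrose limits was emphasized in [15]. Our derivations are expansions by regions, and the remainders are established by power counting.

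The paper is arranged as follows. Section 2 sets up the emission amplitude, and Section 3 evaluates it beyond the shock-wave limit. Section 4 extracts the post-Minkowskian coefficients and Section 5 treats the strong field. Section 6 compares with known observables.

## 2 A brief account of graviton emission from a geodesic

We use signature $(-+++)$. At order $m_1^2$ the radiation is sourced by a geodesic of the Schwarzschild metric, and

$$
dE=4\pi G_Nm_1^2\sum_{\rm hel}\frac{d^3k}{(2\pi)^3}|I|^2,\qquad I=\int d\tau\,u^\mu u^\nu h^*_{\mu\nu}.\tag{4}
$$

Here $h_{\mu\nu}$ solves the linearized vacuum equations on the black-hole background and becomes a unit plane wave in the far future. The amplitude $I$ is gauge invariant, since a gauge transformation adds a total derivative along the geodesic.

We will need the modes of the vacuum plane wave

$$
ds^2=-2\,d\lambda\,dU+dX^2-H\,d\lambda^2,\qquad H=V(\lambda)(X_1^2-X_2^2).\tag{5}
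$$

Flat space is the case $V=0$, with $U=t-z$ and $\lambda=(t+z)/2$. In the gauge $h_{U\mu}=0$ the modes are [16]

$$
h_{ij}=e_ie_j\,e^{-i\omega U}\phi,\qquad i\partial_\lambda\phi=\Big(-\frac{\nabla^2}{2\omega}+\frac{\omega H}{2}\Big)\phi,\qquad e=\frac{(1,\pm i)}{\sqrt2}.\tag{6}
$$

The Lorenz condition gives $\partial_Uh_{\lambda i}=\partial_jh_{ij}$ and $\partial_Uh_{\lambda\lambda}=\partial_ih_{\lambda i}$. On a worldline with $d\lambda/d\tau=\gamma$ and $dX/d\lambda=v$ we therefore have

$$
u^\mu u^\nu h_{\mu\nu}=\gamma^2e^{-i\omega U}\big[e\cdot(v+i\nabla/\omega)\big]^2\phi .\tag{7}
$$

From now on $k$ is the transverse wave vector and $\mu=\omega/\gamma$. For nearly forward emission $d^3k=d\omega\,d^2k$.

## 3 Emission amplitudes beyond the shock-wave limit

We take $\epsilon=1/\gamma\to0$ at fixed $x$. In estimates we set $b=1$, so that $R=O(\epsilon)$, and we suppress powers of $\log\epsilon$.

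The dominant gravitons have $\omega=O(1/\epsilon)$ and $k=O(1)$. They form over a distance $\omega/(k^2+\mu^2)=O(1/\epsilon)$. The black hole acts over $|z|=O(1)$, a zone that we call the lens. Corrections of relative order $\epsilon$ could come from the nonlinear part of the metric or from the thickness of the lens. We now show that both are captured by a single phase.

### 3.1 Propagation through the lens

At $|z|\sim1/\epsilon$ the metric is flat up to $R/|z|=O(\epsilon^2)$. The accumulated Coulomb delay is independent of $X$, up to a phase $\omega RX^2/z^2=O(\epsilon^2)$. It is shared by the wave and the particle, and we absorb it into $U$.

Across the lens geometric optics applies. Its first curvature-induced correction has relative size $R/\omega=O(\epsilon^2)$. The rotation of the polarization basis is quadratic in the angles, hence also $O(\epsilon^2)$.

A ray crossing $z=0$ at $X$ with inclination $O(\epsilon)$ has impact parameter $|X|+O(\epsilon^2)$. It is bent towards the centre by the light-deflection angle (see e.g. [1])

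$$
\theta(|X|)=\frac{4R}{|X|}+\frac{15\pi R^2}{4|X|^2}+O(\epsilon^3).\tag{8}
$$

The ray is symmetric about its periastron. Its two asymptotes thus meet at $z=O(\epsilon)$, and they cut the plane $z=0$ at points $O(\epsilon^2)$ apart.

Continue the incoming and outgoing waves freely to that plane. They then have the same modulus, and their transverse wave vectors differ by $-\omega\theta\hat X$. Hence

$$
\phi(0^+,X)=e^{i\omega T(X)}\phi(0^-,X)\,\big[1+O(\epsilon^2)\big],\qquad T=-4R\log|X|+\frac{15\pi R^2}{4|X|}.\tag{9}
$$

The deflection and delay of the particle differ from those of light by a relative amount $1/\gamma^2$. At $X=b\hat b$ its velocity therefore jumps from $0$ to $v=\nabla T(b)$, and $U$ jumps by $T(b)$.

### 3.2 Emission inside the lens

The lens occupies a fraction $\epsilon$ of the formation length, so there we need the integrand of $I$ only at leading order. Some care is required, because $u^\mu u^\nu$ is of order $\gamma^2$.

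In Lorenz gauge write $h_{\mu\nu}=a_{\mu\nu}e^{iS}$, with $p_\mu=\partial_\mu S$ null. Decompose $u=(p+w)/\mu$, where $w=O(1)$. Using the gauge condition $p^\mu a_{\mu\nu}=i\nabla^\mu a_{\mu\nu}$ twice gives the exact identity

$$
\mu^2\,u^\alpha u^\beta a_{\alpha\beta}=a_{\alpha\beta}w^\alpha w^\beta+2iw^\beta\nabla^\alpha a_{\alpha\beta}-\nabla^\alpha\nabla^\beta a_{\alpha\beta}-ia^{\alpha\beta}\nabla_\alpha p_\beta .\tag{10}
$$

Gradients of $a_{\alpha\beta}$ are $O(\epsilon)$, so the two middle terms drop out. The first term is constant across the lens at leading order, because the particle and the ray through it are bent equally. The phase $S$ changes by only $O(\epsilon)$ along this part of the worldline.

The last term is the only one that varies. For an outgoing plane wave it is

$$
a^{\alpha\beta}\nabla_\alpha p_\beta=-\omega\int_z^\infty dz'\,(e\cdot\nabla)^2\frac{2R}{\sqrt{X^2+z'^2}}+O(\epsilon).\tag{11}
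$$

The thin lens (9) replaces this function of $z$ by a step. The integrand in (11) is even in $z'$. The difference from the step is therefore odd in $z$ and falls as $1/z^2$, so it integrates to zero.

The remaining local corrections are of relative size $R/|z|$, and they change $I$ by a relative amount $\epsilon^2\log\epsilon$. The thin lens thus gives $I$ with relative error $O(\epsilon^2)$.

### 3.3 The amplitude and the radiated momentum

On the outgoing leg $dU/d\lambda=(\gamma^{-2}+v^2)/2$. With $K=k-\omega v$, equation (7) gives

$$
I_{\lambda>0}=\frac{2i}{\mu}\,\frac{(e^*\!\cdot K)^2}{K^2+\mu^2}\,e^{i\omega T(b)-ik\cdot b}.\tag{12}
$$

On the incoming leg $\phi^*(0^-,X)=e^{-ik\cdot X+i\omega T(X)}$. Each of its Fourier components gives the same half-line integral, with $v=0$ and the opposite sign. Put $r=X-b\hat b$ and

$$
\psi(r)=\int\frac{d^2q}{(2\pi)^2}\frac{(e^*\!\cdot q)^2e^{iq\cdot r}}{q^2+\mu^2}=-\frac{\mu^2}{2\pi}K_2(\mu|r|)\,(e^*\!\cdot\hat r)^2 .
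$$

The two legs then combine into

$$
I=-\frac{2i}\mu\int d^2X\,e^{-ik\cdot X}(\chi_{\rm in}-\chi_{\rm out}),\qquad
\chi_{\rm in}=\psi\,e^{i\omega T(X)},\quad\chi_{\rm out}=\psi\,e^{i\omega[T(b)+v\cdot r]}.\tag{13}
$$

Define $\Delta=T(X)-T(b)-v\cdot r$. Parseval's identity turns (4) into

$$
\frac{dE}{d\omega}=\frac{4G_Nm_1^2}{\pi^2}\int d^2r\,\mu^2K_2(\mu|r|)^2\sin^2\frac{\omega\Delta}2 .\tag{14}
$$

The transverse momentum follows by inserting the phase gradient of $\chi_{\rm in}-\chi_{\rm out}$ divided by $\omega$. The phase of $\psi$ cancels between the two helicities, which leaves $v+\frac12\nabla\Delta$.

We write $r/b$ as a complex number $\xi$, with real part $\xi_1$ along $\hat b$. Then $\Delta=-4R\,d$, where

$$
d=f-\eta g,\qquad f=\log|1+\xi|-\xi_1,\qquad g=\frac1{|1+\xi|}-1+\xi_1,\qquad\eta=\frac{15\pi R}{16\,b}.
$$

Integrating over frequency, we arrive at

$$
\boxed{\begin{aligned}
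E_{\rm rad}&=\frac{G_Nm_1^2\gamma}{b}\int\frac{d^2\xi}{|\xi|^3}\,F\Big(\frac{x\,d}{|\xi|}\Big),\\
\hat b\cdot P_{\rm rad}&=-\frac{G_Nm_1^2\,x}{b}\int\frac{d^2\xi}{|\xi|^3}\,F\Big(\frac{x\,d}{|\xi|}\Big)\Big(1+\eta+\tfrac12\partial_1d\Big),
\end{aligned}}\tag{15}
$$

$$
F(w)=\frac2{\pi^2}\int_0^\infty dt\,t^2K_2(t)^2(1-\cos wt).\tag{16}
$$

These expressions are exact in $x$ and are to be expanded to first order in $\eta$. At $\eta=0$ they are the results of [8,9].

### 3.4 The remaining regions

The approximations above fail in two places.

*Rays with $|X|\lesssim R$.* These are absorbed or scattered through large angles. They cover an area $O(\epsilon^2)$ and so carry a fraction $O(\epsilon^2)$ of the energy. Because of the large angles, their transverse momentum could be a fraction $O(\epsilon)$ of (15). However, the incident field is uniform over this disc up to $O(\epsilon)$, and the black hole is spherical, so that term averages to zero in azimuth. Accordingly, the singularity of (15) at $\xi=-1$ is integrated by removing a small centred disc.

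*Short formation lengths.* The lens is not thin for emission at finite angle, which has $\omega b\lesssim1$. It is also not thin when $\omega b\gg1$ and $k^2+\mu^2\gtrsim\omega/b$.

In the first case the phase of the wave relative to the particle is $\omega R\lesssim R/b$. In the second case the wave stays within $r^2\lesssim b/\omega$ of the worldline, and the relative phase is $\omega Rr^2/b^2\lesssim R/b$. Each further power of $G_N$ therefore costs $R/b$, with no factor of $\gamma$.

The overall size is set by the squared energy $(m_1\gamma)^2$ of the source. By (14) with $r^2\sim b/\omega$, the high-frequency spectrum scales at most as $G_Nm_1^2\gamma^2/(\omega b)$, and it ends at $\omega\sim\gamma^2/b$. This region thus adds $O(\gamma^2)$, up to logarithms, to each $E_n$ and $P_n$.

At next-to-leading power this matters only for $E_3$ and $P_4$, which are known exactly [17,2]. We conclude that, up to logarithms, (15) determines

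$$
E_n\ \text{ up to }O(\gamma^{n-2})\quad(n\ge4),\qquad P_n\ \text{ up to }O(\gamma^{n-3})\quad(n\ge5).\tag{17}
$$

### 3.5 The impulse

Put $\chi=\chi_{\rm in}-\chi_{\rm out}$ and define

$$
(\chi,\chi')=8G_Nm_1^2\sum_{\rm hel}\int\frac{d\omega}{\omega\mu^2}\int d^2X\,\chi^*\chi' ,
$$

so that $P_\perp=(\chi,-i\nabla\chi)$.

Ahead of the lens the retarded field is that of a uniformly moving particle, and it exerts no force. Behind the lens it is the stationary field $\chi_{\rm out}$ plus the free wave $\chi$. Integrating the force of that wave along the outgoing leg involves the half-line integral (12), and gives $\delta p_\perp=2\,{\rm Re}\,(\chi_{\rm out},-i\nabla\chi)$. Therefore

$$
\delta p_\perp+P_\perp=(\chi_{\rm in},-i\nabla\chi_{\rm in})-(\chi_{\rm out},-i\nabla\chi_{\rm out})=(\psi,\omega\nabla\Delta\,\psi).\tag{18}
$$

The same computation with $\omega$ in place of $-i\nabla$ gives zero, as energy conservation requires.

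The right-hand side of (18) is linear in $T$, so it contributes only at 2PM and 3PM. Inside the lens, the self-force depends on the background only through its derivatives at the particle. The corresponding frequency integrals are scaleless, and these terms belong to the short-formation region.

For $n\ge5$, the coefficient of $G_N^nm_1^2m_2^{n-1}/b^n$ in $\hat b\cdot\Delta p_1$ is consequently $-P_n$, to the accuracy (17). The energy lost by the light body is $E_{\rm rad}$ plus the elastic recoil energy of $m_2$. The mass-shell condition fixes the last component.

## 4 All-order post-Minkowskian dynamics

Expanding the cosine in (16) and using formula 6.576.4 of [18] gives $F=\sum_{j\ge1}F_jw^{2j}$, with

$$
F_j=(-1)^{j+1}\frac{2^{2j+1}\,\Gamma(j+\frac72)\Gamma(j+\frac32)^2\Gamma(j-\frac12)}{\pi^2\,(2j)!\,(2j+2)!},\qquad F_1=\frac{315}{512},\quad F_2=-\frac{1575}{16384}.\tag{19}
$$

The Taylor remainders of the sine and cosine are bounded by the first omitted term. Termwise integration therefore gives the asymptotic series of (15).

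Write $\langle\,\cdot\,\rangle_s=\pi^{-1}\int d^2\xi\,|\xi|^{-s}(\,\cdot\,)$ and define the convergent moments

$$
A_j=\langle f^{2j}\rangle_{2j+3},\quad B_j=\langle f^{2j-1}g\rangle_{2j+3},\quad C_j=\langle f^{2j+1}\xi_1\rangle_{2j+5},\quad D_j=\langle f^{2j}g\,\xi_1\rangle_{2j+5}.
$$

An integration by parts gives $\langle d^{2j}\partial_1d\rangle_{2j+3}=\frac{2j+3}{2j+1}\langle d^{2j+1}\xi_1\rangle_{2j+5}$. For all $j\ge1$ we then obtain

$$
\begin{aligned}
E_{2j+1}&\simeq\pi\,4^{2j}F_jA_j\,\gamma^{2j+1},\\
P_{2j+2}&\simeq-\pi\,4^{2j+1}F_j\Big[A_j+\tfrac{2j+3}{4j+2}C_j\Big]\gamma^{2j+1},
\end{aligned}\tag{20}
$$

$$
\boxed{\begin{aligned}
E_{2j+2}&\simeq-\tfrac{15}8\pi^2\,j\,4^{2j}F_jB_j\,\gamma^{2j+1},\\
P_{2j+3}&\simeq-\tfrac{15}{16}\pi^2\,4^{2j+1}F_j\Big[A_j-2jB_j-\big(j+\tfrac32\big)D_j\Big]\gamma^{2j+1}.
\end{aligned}}\tag{21}
$$

Equation (20) is the known leading power, and (21) is new. By (17) we also learn that (20) has no correction of order $\gamma^{2j}$ when $j\ge2$.

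All the moments follow from one family of master integrals, $\mathcal I_p(s;y)=\langle\xi_1^p\,|1+\xi|^y\rangle_s$. Powers of $\log|1+\xi|$ are $y$-derivatives at $y=0$, or at $y=-1$ when the factor $1/|1+\xi|$ is present.

We define individual terms by analytic continuation in $s$, so polynomials in $\xi_1$ integrate to zero. For odd $s$ and $p<s-1$, the angular integral leaves no term $d|\xi|/|\xi|$ at zero or at infinity, and no pole arises.

The case $p=0$ is the complex beta integral. It gives $(s-2)^2\,\mathcal I_0(s)=(y+4-s)^2\,\mathcal I_0(s-2)$ and

$$
\begin{gathered}
\mathcal I_0(3;y)=2y\rho(y),\qquad\mathcal I_0(3;y-1)=-\frac{2y}{\rho(y)},\\
\rho(y)=\frac{\Gamma(1+\frac y2)\Gamma(\frac{1-y}2)}{\Gamma(1-\frac y2)\Gamma(\frac{1+y}2)}=\exp\Big[ly+2\sum_{m=3,5,\dots}(1-2^{1-m})\frac{\zeta_m}my^m\Big].
\end{gathered}\tag{22}
$$

For $p\ge1$ we use $\xi_1|\xi|^{-s}=-\partial_1|\xi|^{2-s}/(s-2)$ and integrate by parts. A derivative acting on $|1+\xi|^y$ is a derivative with respect to the separation of the two singular points, and is fixed by scaling. This yields

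$$
(s-2)\,\mathcal I_p(s)=(p-1)\,\mathcal I_{p-2}(s-2)+(y+p+3-s)\,\mathcal I_{p-1}(s-2).\tag{23}
$$

Every coefficient in (21) is thus $\pi^2$ times a rational polynomial in $l$ and odd zeta values. The ratios $\mathcal I_p(s;y)/\mathcal I_0(3;y)$ needed through 7PM are:

| $p$ | $s=5$ | $s=7$ | $s=9$ |
|---|---|---|---|
| 0 | $\frac{(y-1)^2}9$ | $\frac{(y-1)^2(y-3)^2}{225}$ | |
| 1 | $\frac{y-1}3$ | $\frac{(y-1)^2(y-3)}{45}$ | $\frac{(y-1)^2(y-3)^2(y-5)}{1575}$ |
| 2 | | $\frac{(y-1)(4y-7)}{45}$ | $\frac{(y-1)^2(y-3)(6y-23)}{1575}$ |
| 3 | | $\frac{(y-1)(4y+3)}{15(y+1)}$ | $\frac{(y-1)(y-3)(2y-3)}{105}$ |
| 4 | | | $\frac{(y-1)(8y^2-8y-13)}{105(y+1)}$ |
| 5 | | | $\frac{(y-1)(24y^2+88y+45)}{105(y+1)(y+3)}$ |

At leading power they give

$$
A_1=\tfrac49(1+l),\qquad C_1=\tfrac25(1-l^2),\qquad A_2=\tfrac8{25}\big[(l-1)^3+3\zeta_3-1\big].
$$

For the new moments we display separately the contributions of the three terms of $g$:

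$$
\begin{aligned}
B_1&=-\tfrac89-\tfrac29-\tfrac23=-\tfrac{16}9,\\
D_1&=-\tfrac4{45}(1+16l)+\tfrac4{15}l+\tfrac4{45}(7l-2)=-\tfrac4{15}(1+2l),\\
B_2&=-\tfrac8{75}(1+4l)^2-\tfrac6{25}(1-l)^2+\tfrac25(1-l^2)=\tfrac4{75}(1-7l-44l^2),\\
1575\,D_2&=-(66+816l+4224l^2+3072l^3+9216\zeta_3)-360(1-3l+4l^2-l^3-3\zeta_3)\\
&\quad+(696-744l-1056l^2+552l^3+1656\zeta_3)\\
&=30\,(9-16l-224l^2-72l^3-216\zeta_3).
\end{aligned}
$$

Substitution into (21) gives the results (2), together with

$$
E_4\simeq\tfrac{525}{16}\pi^2\gamma^3 .\tag{24}
$$

## 5 Scattering in the strong field

We now fix $b>3\sqrt3R$ and let $\gamma\to\infty$, still at order $m_1^2$. The worldline approaches a null geodesic of unit energy. With affine parameter $\lambda$ and Schwarzschild coordinates $r,\varphi$, it obeys

$$
\dot r^2=1-\frac{b^2}{r^2}\Big(1-\frac{2R}r\Big),\qquad\dot\varphi=\frac b{r^2}.
$$

Frequencies $\omega\lesssim1/R$ see a massless source of energy $m_1\gamma$. Gravity has no collinear divergence, so they contribute $O(\gamma^2)$.

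At higher frequency, a wave stays in phase with the particle only within a transverse distance of order $\omega^{-1/2}$. We therefore scale $X\sim\omega^{-1/2}$ and $U\sim\omega^{-1}$ in null Fermi coordinates. Up to relative corrections $O(\omega^{-1/2})$ the metric becomes its Penrose limit [13]. This is (5) with

$$
V=\frac{3Rb^2}{r^5},
$$

where $X_1$ is normal to the orbital plane. The particle sits at $X=0$, $U=\lambda/2\gamma^2$. The emitted rays stay close to the geodesic and escape to infinity.

Let $J_i(\lambda,\lambda')$ solve $\ddot J_1=-VJ_1$ and $\ddot J_2=VJ_2$, with $J_i=0$ and $\dot J_i=1$ at $\lambda=\lambda'$. The geodesic equations show that $r\sin\varphi$ solves the first equation and $r\dot r$ solves the second. Hence

$$
J_1=\frac{rr'}b\sin(\varphi-\varphi'),\qquad J_2=r\dot r\;r'\dot r'\int_{\lambda'}^\lambda\frac{d\lambda''}{(r\dot r)^2},\tag{25}
$$

with the finite part taken at periastron. The propagator of (6) is

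$$
\mathcal K=\frac{\omega W}{2\pi i}\exp\Big[i\omega\sum_i\frac{X_i^2\,\partial_\lambda J_i-2X_iX_i'-X_i'^2\,\partial_{\lambda'}J_i}{2J_i}\Big],\qquad W=(J_1J_2)^{-1/2}.
$$

With the usual prescription $\lambda\to\lambda-i0$, the factor $W$ gains a phase $e^{-i\pi/2}$ at each conjugate point.

When we square the amplitude built from (7), completeness replaces the sum over $k$ by $\mathcal K$. Differentiating the Gaussian at $X=X'=0$ gives

$$
4(e\cdot\nabla)^2(e^*\!\cdot\nabla')^2\mathcal K=\frac{i\omega^3}{2\pi}\,W\Big[2\Big(\frac1{J_1}+\frac1{J_2}\Big)^2-\partial_\lambda\log\frac{J_1}{J_2}\;\partial_{\lambda'}\log\frac{J_1}{J_2}\Big].
$$

Constancy of the Wronskian implies $\partial_\lambda\partial_{\lambda'}\log J_i=1/J_i^2$. With this identity,

$$
W[\,\cdots]=2\mathcal NW^3-4\,\partial_\lambda\partial_{\lambda'}W,\qquad
\mathcal N=2+\partial_\lambda J_1\,\partial_{\lambda'}J_2+\partial_\lambda J_2\,\partial_{\lambda'}J_1 .\tag{26}
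$$

We subtract the flat-space expression, which radiates nothing, and integrate the last term by parts. The half-plane $\lambda<\lambda'$ supplies the complex conjugate. With $\nu=\omega/2\gamma^2$ the spectrum is

$$
\omega\frac{dE}{d\omega}=-\frac{2G_Nm_1^2\gamma^2}\pi\,{\rm Im}\!\!\iint_{\lambda>\lambda'}\!\!d\lambda\,d\lambda'\,e^{-i\nu(\lambda-\lambda')}\Big[\mathcal NW^3-2\nu^2\Big(W-\frac1{\lambda-\lambda'}\Big)\Big].\tag{27}
$$

For large $\nu$ this falls rapidly, because the phase of the amplitude has no stationary point on a timelike worldline.

For $\nu\to0$ the second term is $O(\nu)$. The first term converges at $\nu=0$, for three reasons:

- The function $\mathcal N$ is even in $V$, so $\mathcal N=O((\lambda-\lambda')^4)$ at coincident points.
- The $J_i$ grow linearly, so $\mathcal NW^3$ falls as $\lambda^{-2}$ and $\lambda'^{-2}$ at infinity.
- At conjugate points the $i0$ prescription defines a Hadamard finite part.

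We thus find $\omega\,dE/d\omega\to G_Nm_1^2\gamma^2\,\mathcal C(b)$, where

$$
\boxed{\ \mathcal C(b)=-\frac2\pi\,{\rm Im}\iint_{\lambda>\lambda'}d\lambda\,d\lambda'\;\frac{2+\partial_\lambda J_1\,\partial_{\lambda'}J_2+\partial_\lambda J_2\,\partial_{\lambda'}J_1}{(J_1J_2)^{3/2}}\ }\tag{28}
$$

Since $J_2>0$, the imaginary part comes only from pairs of points with $\sin(\varphi-\varphi')<0$.

This $1/\omega$ spectrum extends from $\omega\sim1/R$ to $\omega\sim\gamma^2/R$, with power corrections at both ends. Integrating over that range gives the factor $2\log\gamma$ and establishes (3).

## 6 Comparison with known observables

### 6.1 The fourth post-Minkowskian order

Equation (20) gives

$$
E_3\simeq\tfrac{35\pi}8(1+l)\gamma^3,\qquad P_4\simeq-\tfrac{35\pi}8(7+4l-3l^2)\gamma^3,\qquad E_5\simeq-\tfrac{63\pi}8\big[(l-1)^3+3\zeta_3-1\big]\gamma^5,
$$

in agreement with [17,8].

The next power can be tested against the exact 4PM radiated energy of [2], taken at leading order in the mass ratio. There the terms $\gamma^4$ and $\gamma^4\log\gamma$ cancel. The only terms of order $\gamma^3$ are

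$$
\frac{h_{56}(\gamma)}{(\gamma^2-1)^2}\Big[\frac18{\rm Li}_2\Big(\sqrt{\tfrac{\gamma-1}{\gamma+1}}\Big)-\frac1{32}{\rm Li}_2\Big(\tfrac{\gamma-1}{\gamma+1}\Big)\Big],\qquad h_{56}=2100\gamma^7+\cdots
$$

They tend to $2100\cdot\frac3{32}\cdot\frac{\pi^2}6\,\gamma^3=\frac{525}{16}\pi^2\gamma^3$, which is (24).

### 6.2 The weak-field limit of the logarithm

For $R\ll b$, the points contributing to (28) lie far out on opposite sides of the lens. Put $\lambda=a$ and $\lambda'=-c$. Then

$$
J_1=a+c-\kappa_1ac,\qquad J_2=a+c+\kappa_2ac,\qquad\kappa_1=\theta(b)/b,\quad\kappa_2=-\theta'(b).
$$

In terms of $q=1/a+1/c$, equation (28) becomes

$$
\mathcal C=-\frac2\pi\,{\rm f.p.}\!\int_0^{\kappa_1}\!q\,dq\,\frac{(\kappa_1-\kappa_2)q+2\kappa_1\kappa_2}{[(\kappa_1-q)(\kappa_2+q)]^{3/2}}=\frac2\pi(\kappa_1+\kappa_2)+(\kappa_1-\kappa_2)+O(R^3).
$$

Inserting (8), we find

$$
\mathcal C=\frac{16R}{\pi b^2}+\Big(\frac{45}2-\frac{15\pi}4\Big)\frac{R^2}{b^3}+\cdots\tag{29}
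$$

This must match Section 3 in the overlap $1\ll x\ll\gamma$. At large argument $F(w)\simeq4|w|/\pi$. At small $\xi=|\xi|e^{i\vartheta}$,

$$
d\simeq-\tfrac12|\xi|^2\big[(1+\tfrac32\eta)\cos2\vartheta+\tfrac12\eta\big].
$$

The range $1/x\ll|\xi|\ll1$ of (15) then gives $E_{\rm rad}\simeq\frac8\pi(1+\frac32\eta)\,(G_Nm_1^2\gamma/b)\,x\log x$. This reproduces the terms $16/\pi$ and $45/2$ of (29).

The term $-15\pi/4$ must come from the short-formation region. By (3), it predicts a term $-\frac{15\pi}2\gamma^2\log\gamma$ in $E_3$. In the exact result [17], the coefficient of $\log\frac{\gamma+1}2$ is $-\pi(35\gamma^4+60\gamma^3+\cdots)/(8\sqrt{\gamma^2-1})$, while that of ${\rm arccosh}\,\gamma$ has only odd powers of $\gamma$ at large $\gamma$. The predicted term is indeed present, with this coefficient.

### 6.3 The light ring

On the light ring $V=1/3R^2$ and $d\lambda/dt=1/3$. With $\sigma=\sqrt V(\lambda-\lambda')$ we have $J_1=\sin\sigma/\sqrt V$ and $J_2=\sinh\sigma/\sqrt V$. Per unit affine length, (28) equals $4V\mathcal J/\pi$, where

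$$
\mathcal J=-{\rm Im}\int_0^\infty d\sigma\,\frac{1-\cos\sigma\cosh\sigma}{(\sin\sigma\sinh\sigma)^{3/2}}=\sqrt2\int_0^\infty dt\,\frac{\sinh^2t-\sin^2t}{(\sinh^2t+\sin^2t)^{3/2}}.
$$

The second form follows by rotating the contour to $\sigma=(1-i)t$, and it can be estimated by hand. At $t=0,\frac12,\dots,4$ the integrand is

$$
0,\ 0.117,\ 0.223,\ 0.272,\ 0.236,\ 0.161,\ 0.100,\ 0.060,\ 0.037,
$$

and it continues as $2e^{-t}$. Simpson's rule gives $\mathcal J\approx0.90$.

For this orbit the sum over modes counts the fluxes to infinity and into the horizon together. Their sum is

$$
\frac{dE}{dt}\simeq\frac{8\mathcal J}{9\pi}\,\frac{G_Nm_1^2}{R^2}\,\gamma^2\log\gamma,\qquad\frac{8\mathcal J}{9\pi}\approx0.255 .
$$

Trestini, Gonzo and Leather [12] summed Regge–Wheeler modes and found that each flux is $\alpha\,\delta^{-1}\log(1/\delta)$ in these units, with $\delta\simeq1/3\gamma^2$ and $\alpha\approx0.0212177$. Their total coefficient is $12\alpha\approx0.2546$, in agreement with ours.

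## 7 Conclusion

We have carried the high-energy resummation of the two-body problem one power beyond the shock-wave limit. At this accuracy the black hole acts as a thin lens whose phase is the 2PM eikonal of light. Together with the known leading power, this gives the high-energy behaviour of the radiated energy, the recoil and the impulse at order $m_1^2$ and at every post-Minkowskian order.

At fixed impact parameter, the increasing powers of $\gamma$ in the radiated energy give way to a single term $\gamma^2\log\gamma$. Its coefficient is set by the focusing of null geodesics, and (28) holds at any scattering angle.

Two things lie outside this analysis. Terms of order $m_1^3$ are not computed, and for comparable masses they compete with (21). The non-logarithmic term in (3) requires the full low-frequency spectrum. The value of $P_5$ in (2) offers the most direct further test, through a large-$\gamma$ expansion of the four-loop results of [4], which we have not performed.
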